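\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\sm}{\setminus}
\newcommand{\su}{\subset}
\newcommand{\e}{\varepsilon}

\title{On Elekes's converse to Banach's Fixed Point Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A metric space has the \emph{Banach Fixed Point Property (BFPP)} when all its
contractions into itself have fixed points. M.~Elekes determined how simple a
non-closed set with this property can be. It cannot be an open subset of
$\RR^n$, nor a subset of $\RR$ that is both $F_\sigma$ and $G_\delta$, but
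$[0,1]$ contains an $F_\sigma$ example and a $G_\delta$ example.

We give a short proof of this theorem. The two examples are defined explicitly,
and a single nested interval argument verifies both, with no typical compact
sets, Baire category or Hausdorff measures. It shows that every strictly
distance-decreasing self-map of either set is constant, so it also proves
R.~Balka's strengthening of the theorem.
\end{abstract}

\section{Introduction}

Banach's Fixed Point Theorem has many converses, going back to Bessaga
\cite{Bes}; see \cite{Co} for a survey. This note is about the extent to which
its conclusion forces completeness. All spaces are assumed to be nonempty.

\begin{definition}
Let $(X,d)$ be a metric space. A map $f:X\to X$ is a \emph{contraction} if it
is Lipschitz with a constant less than $1$, and a \emph{weak contraction} if
$d(f(x),f(y))<d(x,y)$ whenever $x\neq y$. The space has the \emph{Banach Fixed
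Point Property (BFPP)} if each of its contractions fixes a point.
\end{definition}

A folklore example of an incomplete space with the BFPP is the graph of
$\sin(1/x)$ over $(0,1]$. E.~Behrends asked whether there are open examples in
$\RR^n$, or simple examples on the line. Elekes answered as follows.

\begin{theorem}[Elekes \cite{El}]\label{main}
\leavevmode
\begin{enumerate}
\item[(a)] The only open subset of $\RR^n$ with the BFPP is $\RR^n$.
\item[(b)] If $X\su\RR$ has the BFPP and is both $F_\sigma$ and $G_\delta$,
then $X$ is closed.
\item[(c)] Some non-closed $G_\delta$ set $X\su[0,1]$ has the BFPP, and even
admits only constant contractions.
\item[(d)] Some non-closed $F_\sigma$ set $X\su[0,1]$ has the BFPP.
\end{enumerate}
\end{theorem}

The difficulty lies in (c) and (d). Elekes first shows, by estimates in the
space of compact sets, that no contractive image of a typical compact set
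$K\su\RR$ covers a nonempty relatively open part of $K$. He then derives the
two examples by separate arguments, one of which uses Baire category again.
Balka \cite{Ba} later found non-closed $F_\sigma$ and $G_\delta$ sets in $\RR$
admitting only constant weak contractions. He constructs a `balanced' compact
set $K$ and a gauge function $h$ with $\mathcal H^h(K)=1$, proves that
$\mathcal H^h(K\cap f(K))=0$ for weak contractions $f$, and then uses the
regularity of the Hausdorff measure $\mathcal H^h$. See also \cite{BM}.

Both proofs have to show that a set is not covered by countably many images of
$K$, which is why they need a notion of smallness inside $K$. In Section
\ref{s:ex} we define the examples so that only one set has to be avoided, and
this can be done one digit at a time. The count at each digit is that $m$
intervals, each meeting at most three cells, cannot meet $4m$ cells. This
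proves (c), (d) and Balka's theorem together.

Several ingredients are borrowed. From \cite{El} comes the plan of deleting a
small set from $[0,1]$, extending the map, and looking at the preimage of a
deleted point. From \cite{Ba} come the use of an $F_\sigma$ set together with a
$G_\delta$ superset, the reduction to a piece and its complement, and the
counting of pieces in a rapidly branching tree whose levels are allotted to the
pieces. Splitting digits into long blocks is a classical device for Liouville
numbers \cite{Er}, and giving different locations different labels is a
classical way to obtain rigid spaces \cite{GW}. Our contribution is the
definition \eqref{AB} and the direct argument it allows. Section
\ref{s:closed}, which proves (a) and (b), is a condensed form of Elekes's own
reasoning.

\section{When the fixed point property forces a set to be closed}
\label{s:closed}

We begin with part (a).

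\begin{lemma}\label{segment}
If $X\su\RR^n$ contains a nondegenerate open segment $(p,z)$ but not its
endpoint $p$, then $X$ fails the BFPP.
\end{lemma}

\begin{proof}
The map
\[
f(x)=p+\frac12\min\left\{\frac{|x-p|}{|z-p|},\,1\right\}(z-p)
\]
is $\frac12$-Lipschitz, sends $X$ into $(p,z)$, and moves every point of $X$
strictly closer to $p$.
\end{proof}

\begin{corollary}
An open set $X\subsetneq\RR^n$ fails the BFPP.
\end{corollary}

\begin{proof}
Apply the lemma to any $z\in X$ and a point $p\notin X$ nearest to $z$.
\end{proof}

Next we prove part (b).

\begin{theorem}\label{amb}
A non-closed set $X\su\RR$ that is both $F_\sigma$ and $G_\delta$ fails the
BFPP.
\end{theorem}

\begin{proof}
Put $D=\overline X\sm X$ and $F=\overline D$. The sets $D$ and $X\cap F$ are
disjoint $G_\delta$ subsets of $F$, and the first is dense in $F$. By the Baire
Category Theorem the second is not. So some open interval $J$ meets $D$ and
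misses $X\cap F$. We may assume that $0\in J\cap D$.

Suppose that $\overline X$ contains a one-sided neighbourhood of $0$, say
$(0,\e)\su\overline X\cap J$. Take $z\in X\cap(0,\e)$ and let
$p=\max(F\cap[0,z])$. Then $p\notin X$, so $p<z$, and
$(p,z)\su\overline X\sm D=X$. Thus Lemma \ref{segment} applies.

Otherwise there are open intervals $V_1,V_2,\dots$ containing $0$, with lengths
tending to $0$ and with endpoints outside $\overline X$. Let $d_n>0$ be the
distance between $X$ and the set of endpoints of $V_n$, and choose $z_n\in X$
with $|z_n|\le\frac14\min\{d_1,\dots,d_n\}$. For $x\in X$ let $n(x)$ be the
least $n$ with $x\notin V_n$, and put $f(x)=z_{n(x)}$. If $n=n(x)<n(y)$, then
an endpoint of $V_n$ lies between $x$ and $y$, so
\[
|f(x)-f(y)|\le d_n/2\le|x-y|/2.
\]
Hence $f:X\to X$ is a contraction. An endpoint of $V_{n(x)}$ also lies between
$x$ and $0$, so $|f(x)|<d_{n(x)}\le|x|$, and no point is fixed.
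\end{proof}

\section{When a non-closed set has the fixed point property}\label{s:ex}

Let $a_0=1$ and $a_{k+1}=4a_k^2$. Cut $[0,1]$ into $a_k$ closed intervals of
equal length, and call them the \emph{cells of level $k$}. Each of them is the
union of $4a_k$ cells of level $k+1$, its \emph{children}. Call the second
child from the left \emph{marked}, and let $M_k$ be the union of the marked
children of the cells of level $k$. Thus $M_k$ consists of $a_k$ intervals of
length $1/a_{k+1}$.

There are countably many cells, so we can assign to each cell $I$ an infinite
set $S_I\su\NN$ in such a way that these sets are pairwise disjoint. For a cell
$I$ of level $l$ let
\begin{align*}
C_I&=\{x\in I: x\in M_k\text{ for all }k\ge l\text{ with }k\notin S_I\},\\
Z_I&=\{x\in[0,1]: x\in M_k\text{ for infinitely many }k\in S_I\}.
\end{align*}
Our examples will be the complements in $[0,1]$ of
\begin{equation}\label{AB}
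A=\bigcup_I C_I\qquad\text{and}\qquad B=\bigcap_I\,(I\cup Z_I),
\end{equation}
where $I$ runs over all cells.

\begin{lemma}\label{basic}
The set $A$ is nonempty and $F_\sigma$, the set $B$ is Lebesgue null and
$G_\delta$, and $A\su B$.
\end{lemma}

\begin{proof}
Each $C_I$ is closed, and it contains the point obtained by starting from $I$
and always passing to the marked child. We have $C_I\su I$, and $C_I\su Z_J$
for $J\neq I$ because $S_J$ is infinite and disjoint from $S_I$. Hence
$A\su B$.

A marked child lies in the interior of its parent, so an endpoint of a cell
belongs to only finitely many $M_k$. Replacing each $M_k$ by its interior
therefore does not change $Z_I$. So $Z_I$ is $G_\delta$, and so is $B$.
Finally, the measures $1/(4a_k)$ of the sets $M_k$ have a finite sum, so each
$Z_I$ is null, and $B\su Z_I\cup Z_J$ for any two disjoint cells $I,J$.
\end{proof}

The next lemma is the heart of the proof.

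\begin{lemma}\label{key}
Let $g:[0,1]\to[0,1]$ be $1$-Lipschitz, and suppose that $g(p)\neq p$ for some
interior point $p$ of the range of $g$. Then $g(x)\in A$ for some
$x\in[0,1]\sm B$.
\end{lemma}

\begin{proof}
A sufficiently small cell $I$ containing $p$ lies in the range of $g$ and is
disjoint from $g(I)$. Let $l$ be its level. Starting with $I_l=I$, choose a
child $I_{k+1}$ of $I_k$ for each $k\ge l$ as follows.
\begin{itemize}
\item If $k\notin S_I$, take the marked child.
\item If $k\in S_I$, take a child disjoint from $g(M_k)$.
\end{itemize}
The second choice is possible. Indeed, $g(M_k)$ is a union of $a_k$ intervals
of length at most $1/a_{k+1}$, each meeting at most three cells of level $k+1$,
whereas $I_k$ has $4a_k$ children.

Let $y$ be the common point of the cells $I_k$, and write $y=g(x)$. The first
rule gives $y\in C_I\su A$. The second gives $x\notin M_k$ for all $k\in S_I$
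with $k\ge l$, so $x\notin Z_I$. Also $x\notin I$, since $g(I)$ misses $I$.
Hence $x\notin B$.
\end{proof}

We can now prove parts (c) and (d) of Theorem \ref{main}, in Balka's stronger
form.

\begin{theorem}\label{examples}
Let $X$ be either the $G_\delta$ set $[0,1]\sm A$ or the $F_\sigma$ set
$[0,1]\sm B$. Then $X$ is not closed, and all weak contractions $f:X\to X$ are
constant. In particular, $X$ has the BFPP.
\end{theorem}

\begin{proof}
In both cases $[0,1]\sm B\su X\su[0,1]\sm A$. By Lemma \ref{basic}, $X$ is a
dense proper subset of $[0,1]$, so it is not closed.

Suppose that $f:X\to X$ is a non-constant weak contraction. It extends by
uniform continuity to a $1$-Lipschitz map $g:[0,1]\to[0,1]$, whose range is a
nondegenerate interval. The interior of this interval contains infinitely many
points of $X$, and $f$ fixes at most one of them. So Lemma \ref{key} gives a
point $x\in[0,1]\sm B\su X$ with $f(x)\in A$. This is impossible, as $A$ is
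disjoint from $X$.
\end{proof}

This completes the proof of Theorem \ref{main}. As in \cite{El}, the $F_\sigma$
example has the following consequence.

\begin{corollary}
The bounded $F_\sigma$ set $[0,1]\sm B$ has the BFPP but is not completely
metrisable.
\end{corollary}

\begin{proof}
By Theorems \ref{amb} and \ref{examples} it is not $G_\delta$, while every
completely metrisable subspace of $\RR$ is $G_\delta$ \cite[3.11]{Ke}.
\end{proof}

Elekes also proved that nonmeasurable sets can have the BFPP, and this too
follows from the construction. We use the classical fact that there is a
\emph{Bernstein set} $H\su[0,1]$, that is, a set such that $H$ and its
complement both meet every uncountable closed subset of $[0,1]$, and that such
a set is nonmeasurable \cite[Chapter 5]{Ox}.

\begin{theorem}[Elekes \cite{El}]\label{nonm}
For each $n\ge1$, some nonmeasurable subset of $[0,1]^n$ has the BFPP.
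\end{theorem}

\begin{proof}
The set $X=H\sm B$ is nonmeasurable. It meets every uncountable $F_\sigma$
subset of $[0,1]\sm B$, so in particular it is dense in $[0,1]$. In the proof
of Lemma \ref{key}, the second rule allows at least $a_k\ge4$ children when
$k\ge1$, and hence two disjoint ones. Uncountably many points $y$ therefore
arise, so the $F_\sigma$ set $g^{-1}(A)\sm B$ is uncountable. Thus the point
$x$ of that lemma can be taken in $X$, and the proof of Theorem \ref{examples}
shows that all contractions of $X$ are constant.

For $n>1$ let $Q=[0,1]^{n-1}$. The set $X\times Q$ is nonmeasurable by Fubini's
theorem. Let $f$ be a contraction of it. As $X$ contains no interval, the first
coordinate of $f$ is constant on each connected set $\{x\}\times Q$. So it
defines a contraction of $X$, which has a constant value $c$. Then $f$ maps the
complete space $\{c\}\times Q$ into itself, and has a fixed point there.
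\end{proof}

\begin{remark}
By a transfinite induction independent of Theorem \ref{main}, Elekes shows that
the set in Theorem \ref{nonm} can itself be a Bernstein subset of the cube
admitting only constant contractions. We do not reprove that refinement. For a
related construction on the line see \cite{Ge}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Ba} R.~Balka, Metric spaces admitting only trivial weak contractions,
\textsl{Fund. Math.} \textbf{221} (2013), 83--94.

\bibitem{BM} R.~Balka and A.~M\'ath\'e, Generalized Hausdorff measure for
generic compact sets, arXiv:1204.1100.

\bibitem{Bes} C.~Bessaga, On the converse of the Banach ``fixed-point
principle'', \textsl{Colloq. Math.} \textbf{7} (1959), 41--43.

\bibitem{Co} S.~Cobza\c{s}, Fixed points and completeness in metric and in
generalized metric spaces, arXiv:1508.05173.

\bibitem{El} M.~Elekes, On a converse to Banach's Fixed Point Theorem,
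\textsl{Proc. Amer. Math. Soc.} \textbf{137} (2009), 3139--3146;
arXiv:1108.5920.

\bibitem{Er} P.~Erd\H{o}s, Representations of real numbers as sums and products
of Liouville numbers, \textsl{Michigan Math. J.} \textbf{9} (1962), 59--60.

\bibitem{Ge} S.~Geschke, Incomplete metric spaces and Banach's fixed point
theorem, manuscript, available from the author's web page at the University of
Hamburg.

\bibitem{GW} J.~de Groot and R.~J.~Wille, Rigid continua and topological
group-pictures, \textsl{Arch. Math.} \textbf{9} (1958), 441--446.

\bibitem{Ke} A.~S.~Kechris: \textsl{Classical Descriptive Set Theory.}
Springer-Verlag, 1995.

\bibitem{Ox} J.~C.~Oxtoby: \textsl{Measure and Category.} Second edition,
Springer-Verlag, 1980.

\end{thebibliography}

\end{document}
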